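# The Lafforgue–Naor inequality from Haar averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the vertical versus horizontal Poincaré inequality of Lafforgue and Naor for maps from the discrete Heisenberg group to a uniformly convex Banach space. The proof works directly on balls of the discrete group. It uses only the triangle inequality, uniform convexity, and an identity between Haar differences at two consecutive scales.

## 1. Introduction

Let $\mathbb H$ be the discrete Heisenberg group. It is generated by $a,b$, subject to $c=aba^{-1}b^{-1}$ being central. Let $|x|$ be the word length with respect to $\{a^{\pm1},b^{\pm1}\}$, and let $B_r=\{x:|x|\le r\}$.

Fix $q\in[2,\infty)$ and $\eta\in(0,1)$. Throughout, $X$ is a Banach space whose modulus of uniform convexity is at least $(\eta\varepsilon)^q$. That is, for every $\varepsilon\in(0,1)$,
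$$
\|u\|=\|v\|=1,\quad \|u-v\|\ge\varepsilon\quad\Longrightarrow\quad \Big\|\frac{u+v}2\Big\|\le 1-(\eta\varepsilon)^q. \tag{1}
$$

**Theorem 1.** *For every $n\in\mathbb N$ and every $f:\mathbb H\to X$,*
$$
\sum_{k=1}^{n^2}\sum_{x\in B_n}\frac{\|f(xc^k)-f(x)\|^q}{k^{1+q/2}}
\le\Big(\frac{330}{\eta}\Big)^q\sum_{x\in B_{13n}}\Big(\|f(xa)-f(x)\|^q+\|f(xb)-f(x)\|^q\Big).
$$

This is the main theorem of Lafforgue and Naor [LN, Theorem 1.1], who prove it with $B_{21n}$ in place of $B_{13n}$ and an unspecified constant in place of $330$. It implies their sharp lower bound, of order $(\log n)^{1/q}$, for the bi-Lipschitz distortion of $B_n$ in $X$.

### Previous proofs

Austin, Naor and Tessera [ANT] proved the Hilbert space case by representation theory. For general $X$ they used ergodic averages along the center. This gave the distortion bound $(\log n/\log\log n)^{1/q}$, but no Poincaré inequality.

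The proof of the full theorem in [LN] has four stages.

1. On the real Heisenberg group, vertical differences are estimated using the Poisson semigroup along the center.
2. The resulting expression is bounded by the vector-valued Littlewood–Paley–Stein theorem of Martínez, Torrea and Xu [MTX], which applies by Pisier's martingale inequality [P].
3. The inequality is transferred to $\mathbb H$ by a partition of unity.
4. It is localized to balls using a cutoff function, volume growth, and a version of Kleiner's Poincaré inequality.

Ryoo [R] extended the Littlewood–Paley–Stein approach to groups of polynomial growth. Fässler and Orponen [FO] gave another proof of the real-valued continuous inequality, through a Heisenberg version of Dorronsoro's theorem. The $L_1$ endpoint, settled by Naor and Young [NY1, NY2], is a different and much harder problem that we do not address. To my knowledge, every previous proof of Theorem 1 for general $X$ uses vector-valued Littlewood–Paley–Stein theory.

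### What is new

The contribution is the proof. It needs none of the four stages above and quotes no external result.

We return to the dyadic averages of [ANT]. The telescoping estimate in Lemma 4 is essentially [ANT, Lemma 3.1], an analogue of Pisier's martingale argument. The idea of applying it to the gradient and following a commutator path also comes from [ANT]. Summing the scales as a geometric series parallels [LN]. There are two new points.

- **An exact identity between consecutive scales.** In [ANT] the error terms are made small by comparing widely separated scales, which costs the factor $\log\log n$. Here identity (5) compares consecutive scales. Its only error term is the quantity being estimated, at the next scale, with a coefficient less than $1$. That term is absorbed, in the spirit of Marchaud's inequality in approximation theory.
- **Locality comes for free.** Every operator we use is a finite combination of translations. No discretization, cutoff estimate or volume bound is needed.

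Section 2 proves two standard facts for completeness, and Section 3 proves Theorem 1. Section 4, which is not needed for Theorem 1, shows that the same argument gives the mixed-norm and continuous inequalities of [LN].

## 2. Two standard facts

For a function $g$ from $\mathbb H$ to a normed space, write
$$
\|g\|_{B_r}=\Big(\sum_{x\in B_r}\|g(x)\|^q\Big)^{1/q},\qquad Tg(x)=g(xc).
$$
For $g:\mathbb H\to X$, put
$$
\nabla g(x)=\big(g(xa)-g(x),\;g(xb)-g(x)\big)\in X^2,
$$
where $X^2$ has the norm $(\|u\|^q+\|v\|^q)^{1/q}$. Since $c$ is central, $\nabla T=T\nabla$.

**Lemma 2.** *If $0\le k\le n^2$, then $c^k\in B_{4n}$, and every $g:\mathbb H\to X$ satisfies*
$$
\|(I-T^k)g\|_{B_{5n}}\le 8\sqrt k\,\|\nabla g\|_{B_{9n}}.
$$

*Proof.* Let $m=\lceil\sqrt k\,\rceil$. The word $a^mb^m$ can be turned into $b^ma^m$ by $m^2$ successive replacements of $ab$ by $ba$. Since $ab=cba$, stopping after $k$ replacements gives a word $w$ of length $2m$ with $a^mb^m=c^kw$. Hence $|c^k|\le4m\le\min\{4n,8\sqrt k\}$.

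Join the identity to $c^k$ by a shortest path in the Cayley graph. Each edge has the form $\{z,zs\}$ with $z\in B_{4n}$ and $s\in\{a,b\}$. So $(I-T^k)g$ is a sum of at most $8\sqrt k$ functions $x\mapsto\pm(g(xzs)-g(xz))$. On $B_{5n}$, each of these has norm at most $\|\nabla g\|_{B_{9n}}$. ∎

The second fact is the usual homogeneous form of (1); see [F, BCL].

**Lemma 3.** *Let $\kappa=\eta/2$. For all $u,v\in X$,*
$$
\Big\|\frac{u+v}2\Big\|^q+\kappa^q\Big\|\frac{u-v}2\Big\|^q\le\frac{\|u\|^q+\|v\|^q}2. \tag{2}
$$
*By summing over coordinates, (2) also holds in $\ell_q(\mathbb H;X^2)$.*

*Proof.* By symmetry and scaling, we may assume that $u=(1+t)u'$ and $v=(1-t)v'$, where $u',v'$ are unit vectors and $t\in[0,1]$. Put $\varepsilon=\frac12\|u'-v'\|\in[0,1]$ and $s=(1-t)\varepsilon$. By (1), with a limit if $\varepsilon=1$, we have $\frac12\|u'+v'\|\le1-(\eta\varepsilon)^q$. Since $\frac{u\pm v}2=(1-t)\frac{u'\pm v'}2+tu'$, it follows that
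$$
\Big\|\frac{u+v}2\Big\|\le1-(1-t)(\eta\varepsilon)^q\le1-(\eta s)^q,
\qquad \Big\|\frac{u-v}2\Big\|\le s+t.
$$
So the left side of (2) is at most
$$
1-(\eta s)^q+\eta^q\Big(\frac{s+t}2\Big)^q\le1+(\eta t)^q. \tag{3}
$$
The right side of (2) is $\frac12\big((1+t)^q+(1-t)^q\big)\ge(1+t^2)^{q/2}\ge1+t^2\ge 1+(\eta t)^q$. ∎

## 3. Proof of Theorem 1

Fix $n$ and $f$, and let $J$ be the integer with $2^J\le n^2<2^{J+1}$. For $j\ge0$, define the vertical averages and the Haar differences
$$
A_j=2^{-j}\sum_{0\le k<2^j}T^k,\qquad D_j=A_j-A_{j+1}.
$$
They are polynomials in $T$, so they commute with each other and with $\nabla$. Writing $S_j=T^{2^j}$, we have
$$
A_{j+1}=\frac{I+S_j}2A_j,\qquad D_j=\frac{I-S_j}2A_j. \tag{4}
$$
Therefore $D_{j+1}=\frac14(I-S_j^2)(I+S_j)A_j=\frac12(I+S_j)^2D_j$. Expanding the square gives the key identity
$$
\boxed{\;D_j=\tfrac12D_{j+1}+\tfrac12(I-S_j)D_j+\tfrac14(I-S_j^2)D_j.\;} \tag{5}
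$$

Uniform convexity will bound the Haar differences of $\nabla f$ (Lemma 4). The Haar differences of $f$ will bound its vertical increments (Lemma 5). Identity (5) connects the two.

**Lemma 4.** *Put $\gamma_j=\|D_j\nabla f\|_{B_{9n}}$ for $0\le j<J$, and $\gamma_J=\|A_J\nabla f\|_{B_{9n}}$. Then*
$$
\Big(\sum_{j=0}^J\gamma_j^q\Big)^{1/q}\le\frac1\kappa\,\|\nabla f\|_{B_{13n}}.
$$

*Proof.* The numbers $\gamma_j$ involve $\nabla f$ only at points $xc^k$ with $x\in B_{9n}$ and $0\le k<2^J$. By Lemma 2, these points lie in $B_{13n}$. So we may replace $\nabla f$ by $g=\mathbf 1_{B_{13n}}\nabla f$.

The function $g$ belongs to $Y=\ell_q(\mathbb H;X^2)$, on which $T$ is an isometry. By (4), inequality (2) for the vectors $A_jg$ and $S_jA_jg$ reads
$$
\|A_{j+1}g\|_Y^q+\kappa^q\|D_jg\|_Y^q\le\|A_jg\|_Y^q.
$$
Summing over $0\le j<J$ gives
$$
\|A_Jg\|_Y^q+\kappa^q\sum_{j<J}\|D_jg\|_Y^q\le\|g\|_Y^q=\|\nabla f\|_{B_{13n}}^q.
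$$
Since $\kappa\le1$, the lemma follows. ∎

**Lemma 5.** *If $2^m\le k<2^{m+1}$ and $k\le n^2$, then*
$$
\|T^kf-f\|_{B_n}\le2\sum_{j=0}^m\|D_jf\|_{B_{5n}}.
$$

*Proof.* This is the Haar expansion on $\{0,\dots,2^{m+1}-1\}$. Let $k_j=2^j\lfloor k/2^j\rfloor$. Then $k_0=k$, $k_{m+1}=0$, and $k_j-k_{j+1}\in\{0,2^j\}$. By (4), $A_j-A_{j+1}=D_j$ and $S_jA_j-A_{j+1}=-D_j$. Hence
$$
T^k-A_{m+1}=\sum_{j=0}^m\big(T^{k_j}A_j-T^{k_{j+1}}A_{j+1}\big)=\sum_{j=0}^m\pm\,T^{k_{j+1}}D_j.
$$
Subtract $I-A_{m+1}=\sum_{j=0}^mD_j$, apply both sides to $f$, and use the triangle inequality. Since $0\le k_{j+1}\le n^2$, Lemma 2 gives $B_nc^{k_{j+1}}\subseteq B_{5n}$, and the claim follows. ∎

**Conclusion of the proof.** Put $\theta=2^{-1/2}$ and
$$
h_j=2^{-j/2}\|D_jf\|_{B_{5n}}\quad(0\le j\le J),\qquad h_{J+1}=0.
$$
For $j<J$, apply (5) to $f$. Bound the last two terms by Lemma 2, with $g=D_jf$ and $k=2^j,\,2^{j+1}$. Since $\nabla D_jf=D_j\nabla f$, this gives
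$$
\|D_jf\|_{B_{5n}}\le\tfrac12\|D_{j+1}f\|_{B_{5n}}+(4+2\sqrt2)\,2^{j/2}\gamma_j.
$$
For $j=J$, (4) and Lemma 2 with $g=A_Jf$ give $\|D_Jf\|_{B_{5n}}\le4\cdot2^{J/2}\gamma_J$. In both cases,
$$
h_j\le\theta h_{j+1}+7\gamma_j\qquad(0\le j\le J). \tag{6}
$$
Taking $\ell_q$ norms of these finite sequences gives $\|h\|_{\ell_q}\le\theta\|h\|_{\ell_q}+7\|\gamma\|_{\ell_q}$. Hence, by Lemma 4,
$$
\|h\|_{\ell_q}\le\frac7{1-\theta}\|\gamma\|_{\ell_q}\le\frac{7}{\kappa(1-\theta)}\|\nabla f\|_{B_{13n}}. \tag{7}
$$

Now group the integers $1\le k\le n^2$ into the blocks $[2^m,2^{m+1})$, $0\le m\le J$. The sum of $1/k$ over a block is at most $1$. So Lemma 5 and the triangle inequality in $\ell_q$ give
$$
\Big(\sum_{k=1}^{n^2}\frac{\|T^kf-f\|_{B_n}^q}{k^{1+q/2}}\Big)^{1/q}
\le2\Big(\sum_{m=0}^J\Big(\sum_{i=0}^m\theta^ih_{m-i}\Big)^q\Big)^{1/q}
\le\frac2{1-\theta}\|h\|_{\ell_q}. \tag{8}
$$
Combine (7) and (8). The resulting constant is
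$$
\frac{14}{\kappa(1-\theta)^2}=\frac{28(2+\sqrt2)^2}{\eta}<\frac{330}\eta .
$$
Raising to the power $q$ proves Theorem 1. ∎

## 4. Variants with the same proof

### 4.1. Mixed norms

Let $1<p\le q$, and put $\eta_p=\min\{\eta,(p-1)^{1/q}\}$. From now on, define $\|\cdot\|_{B_r}$ and the norm of $X^2$ with exponent $p$ instead of $q$. The following is [LN, Theorem 3.1] with explicit constants.

**Theorem 6.** *For every $n\in\mathbb N$ and every $f:\mathbb H\to X$,*
$$
\Big(\sum_{k=1}^{n^2}\frac{\|T^kf-f\|_{B_n}^q}{k^{1+q/2}}\Big)^{1/q}\le\frac{330}{\eta_p}\,\|\nabla f\|_{B_{13n}}.
$$

As $p\to1$, the constant grows like $(p-1)^{-1/q}$. The constant stated in [R] grows like $(p-1)^{1/q-1}$, which is the same for $q=2$ and larger for $q>2$.

*Proof.* The exponent in the norms mattered only because $Y$ had to satisfy (2). It therefore suffices to show that every space $L_p(\mu;X)$ satisfies (2) with $\kappa=\eta_p/2$. Up to the value of $\kappa$ this is due to Figiel [F]. Here is a direct proof.

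Run the proof of Lemma 3 with $\eta_p$ in place of $\eta$, and put $r=\min\{p,2\}$. The bound (3) is then at most $1+(r-1)t^2$. The binomial coefficients $\binom r{2i}$ are nonnegative, so
$$
\frac{(1+t)^r+(1-t)^r}2\ge1+\frac{r(r-1)}2t^2.
$$
By the monotonicity of power means and Bernoulli's inequality,
$$
\Big(\frac{(1+t)^p+(1-t)^p}2\Big)^{q/p}\ge\Big(1+\frac{r(r-1)}2t^2\Big)^{q/r}\ge1+(r-1)t^2.
$$
Thus all $u,v\in X$ satisfy
$$
\Big(\Big\|\frac{u+v}2\Big\|^q+\kappa^q\Big\|\frac{u-v}2\Big\|^q\Big)^{p/q}\le\frac{\|u\|^p+\|v\|^p}2. \tag{9}
$$
The left side is the $\ell_{q/p}$ norm of the pair $\big(\|\frac{u+v}2\|^p,\ \kappa^p\|\frac{u-v}2\|^p\big)$. The norm of an integral is at most the integral of the norm, so integrating (9) shows that it also holds in $L_p(\mu;X)$. Finally, (9) implies (2) because $p\le q$. ∎

### 4.2. The real Heisenberg group

On the real Heisenberg group $\mathbb H(\mathbb R)$, let $T^tg(x)=g(xc^t)$. Let $\nabla g$ be the pair of left-invariant derivatives in the directions $a$ and $b$. Let $\|\cdot\|_p$ denote the $L_p$ norm for Haar measure, which is bi-invariant. The following is [LN, Theorem 2.1].

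**Theorem 7.** *For $1<p\le q$, every smooth, compactly supported $f:\mathbb H(\mathbb R)\to X$ satisfies*
$$
\Big(\int_0^\infty\frac{\|T^tf-f\|_p^q}{t^{1+q/2}}\,dt\Big)^{1/q}\le\frac{330}{\eta_p}\|\nabla f\|_p.
$$

*Proof.* For $j\in\mathbb Z$, put
$$
A_j=2^{-j}\int_0^{2^j}T^t\,dt,\qquad D_j=A_j-A_{j+1},\qquad h_j=2^{-j/2}\|D_jf\|_p,\qquad\gamma_j=\|D_j\nabla f\|_p.
$$
Identities (4) and (5) still hold. Integrating along the four sides of the commutator $c^t=a^{\sqrt t}b^{\sqrt t}a^{-\sqrt t}b^{-\sqrt t}$ gives $\|(I-T^t)g\|_p\le4\sqrt t\,\|\nabla g\|_p$ for smooth, compactly supported $g$. Hence (6) holds for all $j\in\mathbb Z$.

Each $A_j$ is a contraction, so the telescoping in Lemma 4 gives $\|\gamma\|_{\ell_q}\le(2/\eta_p)\|\nabla f\|_p$. Also $h\in\ell_q(\mathbb Z)$, because $\|D_jf\|_p\le\frac12\|(I-S_j)f\|_p=O_f(\min\{1,2^j\})$. So the absorption that gave (7) is still valid.

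Let $t_j=2^j\lfloor t/2^j\rfloor$. As $j\to-\infty$, we have $T^{t_j}A_jf\to T^tf$ and $A_jf\to f$ in $L_p$. The proof of Lemma 5 therefore gives $\|T^tf-f\|_p\le2\sum_{j\le m}\|D_jf\|_p$ for $2^m\le t<2^{m+1}$. Conclude as in (8), with $m$ ranging over $\mathbb Z$ and $i$ over all nonnegative integers. ∎

### 4.3. Other groups

Let $G$ be any group with a finite generating set $\Sigma$. Suppose that $c\in G$ is central and that $|c^k|\le Lk^\alpha$ for all $k\ge1$, where $0<\alpha<1$. Put $\nabla f(x)=(f(xs)-f(x))_{s\in\Sigma}$, with the $\ell_p$ norm. Then for every $f:G\to X$, $N\in\mathbb N$ and $r\ge0$, with $\rho=LN^\alpha$,
$$
\Big(\sum_{k=1}^N\frac{\|T^kf-f\|_{B_r}^q}{k^{1+\alpha q}}\Big)^{1/q}
\le\frac{4L}{\eta_p(1-2^{-\alpha})(1-2^{\alpha-1})}\,\|\nabla f\|_{B_{r+3\rho}}.
$$

To see this, repeat Section 3 with $N$ in place of $n^2$ and with the radii $r,\ r+\rho,\ r+2\rho,\ r+3\rho$ in place of $n,\ 5n,\ 9n,\ 13n$. Lemma 2 holds with $Lk^\alpha$ in place of $8\sqrt k$. For $h_j=2^{-\alpha j}\|D_jf\|_{B_{r+\rho}}$, the recursion (6) becomes $h_j\le2^{\alpha-1}h_{j+1}+L\gamma_j$, and (8) holds with $2^{-\alpha}$ in place of $\theta$.

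For torsion-free nilpotent groups this recovers the discrete inequality of [R]. No assumption on the growth of $G$ is needed.
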